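\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf Large-${\bf Q^2}$ Laws for Azimuthal Asymmetries\\
in Semi-Inclusive Deep Inelastic Scattering\\ and in Drell-Yan}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how the leading-twist azimuthal asymmetries of semi-inclusive deep inelastic scattering and Drell-Yan behave at large hard scale $Q$, for all transverse momenta from zero to $Q^{1-\epsilon}$. We use transverse momentum dependent factorization and stated regularity hypotheses, with no model for the soft functions. The tool is an inversion formula for the Sudakov-resummed Bessel transforms, proved with a uniform error bound. Let $a=8C_F/\beta_0$. An asymmetry of Bessel order $n$ tends to a Gaussian in $\ln q_\perp$, centered at $q_\perp\propto Q^{a/(a+n+2)}$. Its height falls with the exponent $a\ln[(a+n+2)/(a+2)]$, and we compute the accompanying logarithms and constant. With four flavors, the Sivers and Collins asymmetries fall, up to logarithms, as $Q^{-0.34}$ at their maximum, as $Q^{-0.61}$ at fixed $q_\perp$, and as $Q^{-0.74}$ after integration over $q_\perp$. The law $(q_\perp/Q)^n$ proposed earlier has the right power only at $q_\perp\sim\sqrt{\Lambda_{\rm QCD}Q}$.
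\end{abstract}

\centerline{PACS numbers: 12.38.Cy, 13.85.Qk, 13.88.+e}

\section{Introduction}

Unpolarized Drell-Yan shows a sizable $\cos2\phi$ modulation \cite{dy}, and semi-inclusive deep inelastic scattering (SIDIS) shows clear single spin asymmetries \cite{sidis}. Both are commonly attributed to T-odd, transverse momentum dependent (TMD) functions \cite{odd}. To compare experiments one must know how these effects depend on the hard scale $Q$ and on the transverse momentum $q\equiv q_\perp$.

Di Salvo \cite{ds} proposed a simple answer. He argued that the scale $\mu_0$ which normalizes the quark correlator should be $Q/2$ instead of the hadron mass. Neglecting evolution and Sudakov suppression, he concluded that an asymmetry with $n$ powers of transverse momentum behaves as $\rho^n$, where $\rho=q/Q$.

In TMD factorization the $Q$ dependence is fixed by evolution equations in impact parameter space \cite{css,col,spin}. What they imply in momentum space is known only in part. At $q=0$ a saddle point produces non-integer powers of $Q$ \cite{pp,css,sp}. Dokshitzer, Marchesini and Webber \cite{dmw} obtained such a power for the mean impact parameter in the energy-energy correlation. Boer \cite{b01} computed the asymptotic behavior of a subset of spin asymmetries and used it as a bound for the others. The asymmetries of ref.~\cite{ds} vanish at $q=0$, and their maxima have been studied numerically. The results are a fall-off close to $Q^{-0.7}$ for the Sivers asymmetry between 3 and 100 GeV \cite{b13}, and close to $Q^{-1}$ for a $\cos 2\phi$ asymmetry \cite{b01,b09}. The $q^n$ behavior of resummed harmonics at small $q$ \cite{cgs} and the power counting at large $q$ \cite{bbdm} are also known. For the unpolarized cross section, the simplest analytic inversion has spurious poles \cite{fnr}. Simonelli \cite{sim} removed them, at next-to-leading logarithmic accuracy, by treating the region $b\lesssim1/q$ separately.

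Here we prove one inversion formula which holds for every Bessel order, uniformly in $q$. It gives the region between the two known limits, which is where each asymmetry is largest. We obtain the position, shape and normalized height of the maximum, as well as the law for the unweighted integrated asymmetries. To our knowledge these results are new. They are asymptotic statements about the leading-power cross section, and we make no fit to data.

Sect.~2 gives the cross sections and our hypotheses, and sect.~3 defines the asymmetries. In sect.~4 we identify the relevant scales and state the inversion formula, which is proved in the appendix. In sect.~5 we derive the $Q^2$ dependence. Sect.~6 treats unpolarized Drell-Yan, and sect.~7 concludes.

\section{SIDIS and Drell-Yan Cross Sections}

\subsection{General formulae}

We consider $lh_A\to l'h_BX$ and $h_Ah_B\to l^+l^-X$ with one-photon exchange. In SIDIS, $q$ is the transverse momentum of $h_B$ divided by its momentum fraction. At leading power each structure function of interest has the form \cite{col,bgmp,ams}
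\begin{equation}
F_n(q,Q)=\int_0^\infty db\,b^{n+1}J_n(bq)\,W_n(b,Q). \label{Fn}
\end{equation}
Here $W_n$ is a charge-weighted flavor sum of products of two Fourier-transformed TMD functions. It includes all hadron mass factors and has mass dimension $n$. We omit the leptonic kinematic factors, and also the hard factor, which cancels in ratios. $F_0$ denotes the unpolarized, azimuth-independent term.

The limit $Q\to\infty$ is taken at fixed longitudinal momentum fractions and a fixed number $n_f\le6$ of flavors.

\subsection{Evolution}

Put $\mu_b=b_0/b$, with $b_0=2e^{-\gamma_E}$, and fix a perturbative scale $\mu_1=b_0/b_1$. All the $W_n$ obey the same evolution equations \cite{css,col,spin}. For $b\le b_1$ the solution is
\begin{align}
W_n(b,Q)&=e^{-S(b,Q)}\,C_n(\mu_b), \label{W}\\
S(b,Q)&=\int_{\mu_b^2}^{Q^2}\frac{d\mu^2}{\mu^2}\left[{\cal A}(\alpha_s(\mu))\ln\frac{Q^2}{\mu^2}+{\cal B}(\alpha_s(\mu))\right], \label{S}
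\end{align}
where $C_n$ does not depend on $Q$. For $b>b_1$ it is
\begin{equation}
W_n(b,Q)=W_n(b,\mu_1)\,e^{-S(b_1,Q)}\left(Q^2/\mu_1^2\right)^{\tilde K(b)-\tilde K(b_1)}, \label{WIR}
\end{equation}
where $\tilde K$ is the Collins-Soper kernel at renormalization scale $\mu_1$.

Let $\Lambda$ be the $\overline{\rm MS}$ scale of QCD, $L=\ln(Q/\Lambda)$ and $\ell=\ln(\mu/\Lambda)$. The standard expansions of ${\cal A}$, ${\cal B}$ and $\alpha_s$ give
\begin{equation}
4{\cal A}=\frac a\ell\left[1+\frac{\chi-\kappa\ln2\ell}{\ell}+O\!\left(\frac{\ln^2\ell}{\ell^2}\right)\right],\qquad
2{\cal B}=-\frac{3a}{4\ell}+O\!\left(\frac{\ln\ell}{\ell^2}\right), \label{AB}
\end{equation}
with
\begin{equation}
a=\frac{8C_F}{\beta_0}=\frac{32}{33-2n_f},\quad \kappa=\frac{\beta_1}{2\beta_0^2},\quad
\chi=\frac1{\beta_0}\left(\frac{67}{6}-\frac{\pi^2}{2}-\frac{5n_f}{9}\right).
\end{equation}
Here $\beta_0=11-2n_f/3$ and $\beta_1=102-38n_f/3$. Note that $a<2$. All higher orders are contained in the remainders of eq.~(\ref{AB}). As usual, we take these expansions to be differentiable term by term, and $\mu_1$ large enough that ${\cal A}>0$ above it.

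\subsection{Hypotheses on the soft functions}

Besides factorization, we make two assumptions.

(H1) For $\mu\ge\mu_1$ the function $C_n$ does not vanish, and
\begin{equation}
\frac{d^k\ln|C_n|}{d\ell^k}=O\!\left(\frac{\ln\ell}{\ell}\right),\qquad k=1,2,\dots \label{H1}
\end{equation}

(H2) For $b>b_1$ the kernel $\tilde K(b)$ is bounded above, and $b^{2n+1}W_n(b,\mu_1)$ is absolutely integrable.

Hypothesis (H1) expresses logarithmic scaling violation. At small $b$ the operator product expansion gives $C_n$ in terms of collinear functions of twist two, three or four \cite{ope}. These evolve at a rate proportional to $\alpha_s\sim1/\ell$, and eq.~(\ref{H1}) allows one more logarithm. We assume this bound and do not derive it from the collinear evolution equations. Hypothesis (H2) holds for the usual parameterizations, in which $\tilde K$ decreases or tends to a constant and the input functions decay exponentially or faster.

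\section{SIDIS and Drell-Yan Asymmetries}

The azimuth-dependent terms studied in ref.~\cite{ds} have the following Bessel orders \cite{bgmp,ams}.
\begin{center}
\begin{tabular}{clll}
$n$ & SIDIS modulation & SIDIS & Drell-Yan\\ \hline
1 & $\sin(\phi-\phi_S)$ & $f_{1T}^\perp D_1$ & $f_{1T}^\perp\bar f_1$\\
1 & $\sin(\phi+\phi_S)$ & $h_1H_1^\perp$ & $h_1\bar h_1^\perp$\\
1 & $\cos(\phi-\phi_S)$ & $g_{1T}D_1$ & \\
2 & $\cos2\phi$ & $h_1^\perp H_1^\perp$ & $h_1^\perp\bar h_1^\perp$\\
2 & $\sin2\phi$ & $h_{1L}^\perp H_1^\perp$ & \\
3 & $\sin(3\phi-\phi_S)$ & $h_{1T}^\perp H_1^\perp$ & $h_{1T}^\perp\bar h_1^\perp$
\end{tabular}
\end{center}
For $n\ge1$ we define the differential and the unweighted integrated asymmetry,
\begin{equation}
A_n(q,Q)=\frac{F_n}{F_0},\qquad
\langle A_n\rangle=\frac{\int_0^{\rho_0Q}dq\,q\,F_n}{\int_0^{\rho_0Q}dq\,q\,F_0}, \label{An}
\end{equation}
with a fixed cut $0<\rho_0\le1$.

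The scale $\mu_0$ does not appear in these formulae, since a change of $\mu_0$ is compensated by a rescaling of the TMD functions. The physical content of ref.~\cite{ds} is that the functions normalized with $\mu_0=Q/2$ depend only weakly on $Q$. This would give $W_n/W_0\propto Q^{-n}$ at fixed $b$. By eqs.~(\ref{W}) and (\ref{WIR}) that ratio is in fact independent of $Q$, as is well known \cite{spin,bgmp}. Any power of $Q$ in $A_n$ must therefore arise because numerator and denominator probe different values of $b$.

\section{Determining the Relevant Scales}

Let $W$ be any of the $W_n$, and $C$ its coefficient in eq.~(\ref{W}). For an integer $m\ge0$ and $0<p\le 2n+2$ we define
\begin{equation}
T_{m,p}(q)=\int_0^\infty db\,b^{p-1}j_m(bq)\,W,\qquad
G_p(q)=\int_0^{2/q}db\,b^{p-1}\,W .
\end{equation}
Here $j_m(x)=m!\,(2/x)^mJ_m(x)$, so that $j_m(0)=1$ and $|j_m|\le1$. In this notation
\begin{equation}
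F_n=\frac{(q/2)^n}{n!}\,T_{n,2n+2}. \label{FT}
\end{equation}
We measure transverse momentum by the variable
\begin{equation}
\tau=\frac{\ln(q/\Lambda)}{\ln(Q/\Lambda)} .
\end{equation}
The symbol $\simeq$ means that the ratio of the two sides tends to 1, uniformly in the stated range. The number $\epsilon>0$ is small and fixed, and $c$ denotes constants independent of $q$ and $Q$. In estimates of the form $Q^{x+o(1)}$ we set $\Lambda=1$.

\subsection{Saddle points}

For $\mu_b=\Lambda(Q/\Lambda)^t$ the leading term of $S$ is $L\Phi(t)$, where
\begin{equation}
\Phi(t)=a(t-1-\ln t),\qquad \eta(t)\equiv-\Phi'(t)=a\left(\frac1t-1\right).
\end{equation}
The function $pt+\Phi(t)$ is least where $\eta(t)=p$. The position and value of the minimum are
\begin{equation}
t_p=\frac a{a+p},\qquad E(p)=a\ln\left(1+\frac pa\right).
\end{equation}
This is the saddle point of refs.~\cite{pp,css,dmw,b01}. We associate with it a scale, a width and a height:
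\begin{equation}
Q_p=\Lambda\left(\frac Q\Lambda\right)^{t_p},\qquad \Sigma_p=\frac{\sqrt{aL}}{a+p},\qquad
Z_p=\left.b^pe^{-S}\right|_{\mu_b=Q_p}.
\end{equation}
The following facts are proved in the appendix. First, with $E=E(p)$,
\begin{align}
Z_p&\simeq c_p\left(\frac{b_0}\Lambda\right)^p\left(\frac\Lambda Q\right)^{E}(2L)^{\kappa(p-E)}, \label{Z}\\
\ln c_p&=\frac34E+(\kappa-\chi)(p-E)+\frac{\kappa E(E-2p)}{2a}. \label{cp}
\end{align}
Secondly, put $\xi=\ln(\mu_b/Q_p)/\Sigma_p$. Uniformly for $t$ above any fixed positive number,
\begin{equation}
\frac{b^pW}{Z_pC(Q_p)}=e^{-\xi^2/2}+o(1),\qquad 0<\frac{b^pW}{Z_pC(Q_p)}\le c\,e^{-|\xi|}. \label{gauss}
\end{equation}
Thirdly,
\begin{align}
G_p&\simeq\sqrt{2\pi}\,\Sigma_pZ_pC(Q_p), && \tau\le t_p-\epsilon, \label{Glow}\\
G_p&\simeq\frac{(2/q)^p\,W(2/q,Q)}{p-\eta(\tau)}, && t_p+\epsilon\le\tau\le1, \label{Ghigh}\\
|G_p|&=Q^{-e_p(\tau)+o(1)}, && \tau\le1. \label{Gexp}
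\end{align}
Here $e_p(\tau)=E(p)$ for $\tau\le t_p$, and $e_p(\tau)=p\tau+\Phi(\tau)$ for $\tau\ge t_p$.

\subsection{Uniform inversion formula}

Set $s_p=[p-\eta(\tau)]/2$ for $\tau>t_p$, and $s_p=0$ otherwise. We prove in the appendix that, {\it uniformly for $0\le q\le Q$,}
\begin{equation}
T_{m,p}(q)=\left[R_m(s_p)+O(L^{-1/2})\right]G_p(q),\qquad
R_m(s)=\frac{m!\;\Gamma(1+s)}{\Gamma(m+1-s)}. \label{main}
\end{equation}
The oscillating integral is thus a truncated moment times a universal factor, which has no poles for $s\ge0$.

\subsection{Remarks}

a) For $t_{2n+2}+\epsilon\le\tau\le1$, eqs.~(\ref{FT}), (\ref{Ghigh}) and (\ref{main}) give
\begin{equation}
F_n=\frac12\left[\frac{\Gamma(n+1-\eta/2)}{\Gamma(\eta/2)}+o(1)\right]\left(\frac2q\right)^{n+2}W_n(2/q,Q),\qquad\eta=\eta(\tau). \label{tail}
\end{equation}
For $n=0$ this has the Gamma-function structure of ref.~\cite{fnr}, with its pole at $\eta=2$. The pole comes only from using eq.~(\ref{Ghigh}) outside its range. Eq.~(\ref{main}) holds across that point because, as in ref.~\cite{sim}, the region $b\lesssim1/q$ is not expanded about its endpoint.

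b) The constants can be checked against ref.~\cite{dmw}. Take $C$ constant, $\kappa=\chi=0$ and $n_f=5$. Eqs.~(\ref{Z}) and (\ref{Glow}) then give
\begin{equation}
\frac{G_3(0)}{G_2(0)}\simeq\frac{b_0}\Lambda\,\frac{a+2}{a+3}\left(\frac{e^{3/4}\Lambda}Q\right)^{E(3)-E(2)}
\approx\frac{1.1356}\Lambda\left(\frac\Lambda Q\right)^{0.3595},
\end{equation}
which is eq.~(4.11) of that paper.

\section{${\bf Q^2}$ Dependence of Asymmetries}

\subsection{General law}

For $\tau\le1-\epsilon$ we have $n+1-s_{2n+2}\ge\min[n+1,\eta(1-\epsilon)/2]>0$. Hence $R_n(s_{2n+2})$ is positive and bounded away from zero, and so is $R_0(s_2)$. We may therefore divide two instances of eq.~(\ref{main}):
\begin{equation}
A_n=\frac{(q/2)^n}{n!}\,\frac{R_n(s_{2n+2})}{R_0(s_2)}\,
\frac{\int_0^{2/q}db\,b^{2n+1}W_n}{\int_0^{2/q}db\,b\,W_0}\left[1+O(L^{-1/2})\right]. \label{Auni}
\end{equation}
By eq.~(\ref{Gexp}), $|A_n|=Q^{-\gamma_n(\tau)+o(1)}$ uniformly for $0\le\tau\le1-\epsilon$, where $\gamma_n=e_{2n+2}-e_2-n\tau$. Explicitly,
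\begin{equation}
\gamma_n(\tau)=\begin{cases}
E(2n+2)-E(2)-n\tau, & 0\le\tau\le t_{2n+2},\\
(n+2)\tau+\Phi(\tau)-E(2), & t_{2n+2}\le\tau\le t_2,\\
n\tau, & t_2\le\tau<1 .
\end{cases} \label{gamma}
\end{equation}
The first and third ranges reproduce the known behaviors $q^n$ and $q^{-n}$ \cite{cgs,bbdm}. In the middle range $F_0$ is still flat in $q$, while $F_n$ already follows eq.~(\ref{tail}). There the slope $\gamma_n'=n+2-\eta(\tau)$ increases strictly from $-n$ to $n$. Hence $\gamma_n$ is convex and has a unique minimum, at $\tau=t_{n+2}$.

\subsection{Fixed transverse momentum}

For $\tau\le t_{2n+2}-\epsilon$, and in particular at fixed $q$, eqs.~(\ref{Auni}) and (\ref{Glow}) give
\begin{equation}
A_n\simeq\frac{(q/2)^n}{n!}\,\frac{a+2}{a+2n+2}\,\frac{Z_{2n+2}}{Z_2}\,\frac{C_n(Q_{2n+2})}{C_0(Q_2)}. \label{fix}
\end{equation}
This is a ratio of moments, of the kind evaluated in refs.~\cite{dmw,b01}. It falls with the exponent
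\begin{equation}
\gamma_n^{\rm fix}=a\ln\frac{a+2n+2}{a+2}<\frac{2an}{a+2}<n .
\end{equation}
If we write $|A_n|=(q/\mu_{\rm eff})^n$, in the spirit of ref.~\cite{ds}, then $\mu_{\rm eff}=Q^{\gamma_n^{\rm fix}/n+o(1)}$. This scale grows more slowly than $Q$. Its exponent also decreases strictly with $n$, by concavity of the logarithm. No single scale can therefore describe all the harmonics.

\subsection{The maximum}

Our main result is that, {\it uniformly for $q>0$ with $\tau\le1-\epsilon$,}
\begin{equation}
A_n(q,Q)=A_n^{\max}\left\{\exp\left[-\frac{(a+n+2)^2}{2aL}\ln^2\frac q{Q_{n+2}}\right]+o(1)\right\}, \label{peak}
\end{equation}
where
\begin{equation}
A_n^{\max}=\frac{a+2}{n\sqrt{2\pi aL}}\,\frac{Z_{n+2}}{Z_2}\,\frac{C_n(Q_{n+2})}{C_0(Q_2)}. \label{Amax}
\end{equation}

To prove it, choose a closed interval $I\subset(t_{2n+2},t_2)$ with $t_{n+2}$ in its interior. This is possible because $n\ge1$. For $\tau\in I$, eqs.~(\ref{main}) and (\ref{Glow}) give $F_0\simeq\sqrt{2\pi}\,\Sigma_2Z_2C_0(Q_2)$, while $F_n$ obeys eq.~(\ref{tail}).

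The last two factors in eq.~(\ref{tail}) are $b^{n+2}W_n$ at $b=2/q$. They obey eq.~(\ref{gauss}) with $p=n+2$ and $\xi=\ln(q/Q_{n+2})/\Sigma_{n+2}+o(1)$. The ratio of Gamma functions is bounded on $I$. For bounded $\xi$ we have $\eta\to n+2$, so the ratio tends to $\Gamma(n/2)/\Gamma(n/2+1)=2/n$. For large $|\xi|$ the bound $ce^{-|\xi|}$ applies. This proves eq.~(\ref{peak}) on $I$.

Outside $I$ the Gaussian tends to zero. So does $A_n/A_n^{\max}$: for $\tau\ge0$ because $\gamma_n$ has a unique minimum, and for $\tau<0$ by eq.~(\ref{fix}). This completes the proof.

Inserting eq.~(\ref{Z}) in eq.~(\ref{Amax}), we find
\begin{equation}
A_n^{\max}\simeq\frac{a+2}{n\sqrt{\pi a}}\,\frac{c_{n+2}}{c_2}\,
\frac{b_0^n\,C_n(Q_{n+2})}{\Lambda^nC_0(Q_2)}\,
(2L)^{\kappa(n-\gamma_n^{\max})-1/2}\left(\frac\Lambda Q\right)^{\gamma_n^{\max}},
\end{equation}
with
\begin{equation}
\gamma_n^{\max}=a\ln\frac{a+n+2}{a+2}.
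\end{equation}
The hadrons enter only through the two collinear coefficients, which are evaluated at different scales. The center and width of the Gaussian are the same for all asymmetries of a given order, in both reactions.

The exponent $\gamma_n^{\max}$ equals that of the mean value of $b^n$ at $q=0$ \cite{dmw,b01}. For $\tau<t_2$, the inequality $|J_n|\le1$ gives an upper bound on $A_n$ with this exponent. Our result shows that the exponent is attained, and that the true maximum lies below that bound by the factor $n\sqrt{2\pi}\,\Sigma_{n+2}$.

\subsection{Integrated asymmetries}

For every fixed cut $\rho_0$,
\begin{equation}
\langle A_n\rangle\simeq\frac{n\sqrt{2\pi aL}}{a+n}\,Z_n\,\frac{C_n(Q_n)}{C_0(Q)},\qquad
\gamma_n^{\rm int}=a\ln\frac{a+n}a , \label{int}
\end{equation}
where $\gamma_n^{\rm int}=E(n)$ is the exponent of the fall-off.

Put $q_c=\rho_0Q$. Since $\int_0^{q_c}dq\,qJ_0(bq)=q_cJ_1(bq_c)/b$, the denominator in eq.~(\ref{An}) equals $q_c^2\,T_{1,2}(q_c)/2$, with $W=W_0$. Here $s_2\to1$ and $R_1(1)=1$. By eqs.~(\ref{main}) and (\ref{Ghigh}) the denominator is $\simeq W_0(2/q_c,Q)\simeq C_0(Q)$.

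For the numerator fix $t'\in(t_{2n+2},t_n)$. When $\tau\ge t'$, eq.~(\ref{tail}) expresses $q^2F_n$ as $b^nW_n$, at $b=2/q$, times a bounded factor. At $\eta=n$ this factor tends to $2\Gamma(n/2+1)/\Gamma(n/2)=n$. Eq.~(\ref{gauss}) with $p=n$ and dominated convergence then give $n\sqrt{2\pi}\,\Sigma_nZ_nC_n(Q_n)$ for the integral over $\ln q$.

When $\tau\le t'$ we have $|q^2F_n|\le Q^{(n+2)\tau-e_{2n+2}(\tau)+o(1)}$. The exponent increases strictly up to $\tau=t_n$, where it equals $-E(n)$. This region is therefore suppressed by a power of $Q$, and eq.~(\ref{int}) follows.

Since $E(1)<1$, the integrated Sivers and Collins asymmetries fall more slowly than the $1/Q$ of fixed-order twist-three power counting.

\subsection{Comparison with earlier results}

The exponents are listed below for $n_f=4$, with the values for $n_f=5$ in parentheses.
\begin{center}
\small
\begin{tabular}{cccccc}
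$n$ & ref.~\cite{ds}, fixed $q$ & $\gamma_n^{\rm fix}$ & $\gamma_n^{\max}$ & $t_{n+2}$ & $\gamma_n^{\rm int}$\\ \hline
1 & 1 & 0.61 (0.64) & 0.34 (0.36) & 0.30 (0.32) & 0.74 (0.75)\\
2 & 2 & 1.02 (1.08) & 0.61 (0.64) & 0.24 (0.26) & 1.20 (1.24)\\
3 & 3 & 1.33 (1.42) & 0.83 (0.88) & 0.20 (0.22) & 1.55 (1.60)
\end{tabular}
\end{center}
The exponents found numerically for the maxima, about 0.7 for $n=1$ \cite{b13} and about 1 for $n=2$ \cite{b01,b09}, cannot persist at large $Q$. They are close to $\gamma_n^{\rm fix}$, which is natural for a peak that moves as little as the one in ref.~\cite{b13}.

This does not contradict those computations, because the asymptotic regime sets in slowly. For $n_f=5$, $\Lambda=0.2$ GeV and $Q=90$ GeV, the scale $Q_3$ is only about 1.4 GeV. At such energies nonperturbative input is still needed for a quantitative prediction.

\section{Azimuthal Asymmetry in Unpolarized Drell-Yan}

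At leading power the lepton angular distribution is proportional to $1+\cos^2\theta+\frac\nu2\sin^2\theta\cos2\phi$, with $\nu=2A_2$. For four flavors, and up to factors $Q^{o(1)}$, the T-odd contribution obeys
\begin{equation}
\nu\propto q^2Q^{-1.02}\ \ \mbox{at fixed }q,\qquad
\nu_{\max}\propto Q^{-0.61}\ \ \mbox{at }q\propto Q^{0.24}.
\end{equation}
These laws replace the relation $\nu\propto\rho^2$ of ref.~\cite{ds}.

The comparison can be made for any $n$. We have $\rho^n=Q^{-n(1-\tau)}$. By eq.~(\ref{gamma}), $\gamma_n(\tau)+n\tau$ is nondecreasing and equals $2n\tau$ for $\tau\ge t_2$. Moreover $t_2<1/2$, because $a<2$. Hence, at fixed $\tau$,
\begin{equation}
\frac{|A_n|}{\rho^n}\to\begin{cases}\infty,&0\le\tau<1/2,\\ 0,&1/2<\tau<1,\end{cases}
\end{equation}
in both cases as a power of $Q$. The exponents agree only at $q\sim\sqrt{\Lambda Q}$. Scaling in $\rho$ is thus not an asymptotic signature of T-odd functions. A term of order $\rho^2$ in $\nu$ is produced instead by gluon radiation \cite{bv}, and fixed-order power counting places its crossover with the T-odd term at the same scale \cite{bbdm}.

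That term is a power correction to eq.~(\ref{Fn}), and we have not proved bounds on such corrections. We can check, however, that corrections of the usual fixed-order size leave the maximum unchanged, even if they have no Sudakov suppression at all.

First, a term of size $\rho^2/q^2=Q^{-2}$ in $F_0$ or $F_2$ competes at the maximum with $F_0=Q^{-E(2)+o(1)}$ and $|F_2|=Q^{-E(4)+o(1)}$. It is negligible because $E(2)<E(4)<2$ for $n_f\le6$; the largest value is $E(4)\approx1.96$.

Secondly, a term of size $\Lambda^nq^{-n-2}\rho^2$ in $F_n$ has relative size $Q^{\Phi(t)-2(1-t)+o(1)}$ at $t=t_{n+2}$. The inequality $-\ln t\le(1-t)/\sqrt t$ gives, for $n\le3$,
\begin{equation}
\frac{\Phi(t)}{1-t}\le\sqrt{a(a+n+2)}-a<2 ,
\end{equation}
so this term is negligible too.

The integrated $\cos2\phi$ asymmetry is different. There the radiative term is not power suppressed, and eq.~(\ref{int}) describes only the T-odd part.

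\section{Conclusion}

We have derived the large-$Q$ behavior of the leading-twist azimuthal asymmetries of SIDIS and Drell-Yan from TMD factorization and hypotheses (H1) and (H2). In place of a single scale $\mu_0$ one finds the family $Q_p=\Lambda(Q/\Lambda)^{a/(a+p)}$. An asymmetry of order $n$ grows as $q^n$ up to $Q_{2n+2}$, has a log-normal maximum at $Q_{n+2}$, and falls as $q^{-n}$ beyond $Q_2$. Its integral comes from $q\sim Q_n$. The exponents depend only on $C_F/\beta_0$. The normalizations involve two-loop coefficients and collinear functions, but no information from large distances.

\appendix
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}
\section*{Appendix}

We prove the statements of sect.~4. By (H1) we may take $C>0$. Put $w=b^pW$, $\ell=\ln(\mu_b/\Lambda)$, $t=\ell/L$ and $\delta=(\ln L)/L$.

\subsection*{The Sudakov exponent}

Eq.~(\ref{S}) reads $S=\int_\ell^Ld\ell'\,[4{\cal A}\,(L-\ell')+2{\cal B}]$. By eqs.~(\ref{AB}) and (\ref{H1}), uniformly for $t$ above any fixed positive number,
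\begin{equation}
\frac{\partial\ln w}{\partial\ln b}=p-\eta(t)+O(\delta),\qquad
\frac{\partial^k\ln w}{\partial(\ln b)^k}=O(\delta)\quad(k\ge2). \label{slope}
\end{equation}
For $t$ in a compact subset of $(0,\infty)$, eq.~(\ref{AB}) also gives
\begin{equation}
S=L\Phi(t)+a\int_t^1dv\,\frac{1-v}{v^2}\,[\chi-\kappa\ln(2Lv)]+\frac{3a}4\ln t+O\!\left(\frac{\ln^2L}L\right). \label{Sexp}
\end{equation}
Since $\ln C=O(\ln^2L)$, it follows that $w=Q^{-pt-\Phi(t)+o(1)}$ there. At $t=t_p$ we have $a\ln t=-E$ and
\begin{equation}
a\int_t^1dv\,\frac{1-v}{v^2}=p-E,\qquad
a\int_t^1dv\,\frac{1-v}{v^2}\ln v=p-E+\frac{E(E-2p)}{2a}.
\end{equation}
Substitution in eq.~(\ref{Sexp}) proves eqs.~(\ref{Z}) and (\ref{cp}).

Next, eq.~(\ref{slope}) gives $\partial_\xi\ln w=\Sigma_p[\eta(t)-p]+O(\Sigma_p\delta)$, and $\Sigma_p\delta\to0$. Since $\Sigma_p^2\,\eta'(t_p)=-L$, this derivative tends to $-\xi$ uniformly for bounded $\xi$. As $\eta$ is decreasing, for large $Q$ the derivative is below $-1$ for all $\xi\ge2$ and above $1$ for all $\xi\le-2$. Integration from $\xi=0$ proves eq.~(\ref{gauss}).

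\subsection*{Large distances}

Fix $t_*\in(0,t_p)$ so small that $\Phi(t_*)>p+2$. We show that the region $t<t_*$ is negligible.

For $b\le b_1$ and $t<t_*$, positivity of ${\cal A}$ gives $S\ge L\Phi(t_*)-O(\ln L)$. For $b>b_1$ we use eq.~(\ref{WIR}). Here $S(b_1,Q)=aL\ln L+O(L)$, while by (H2) the integral of the other factors grows at most as a power of $Q$. Altogether
\begin{equation}
\int_{t<t_*}d\ln b\;|w|\le Q^{-\Phi(t_*)+o(1)}. \label{IR}
\end{equation}

It is convenient to replace $w$ in this region by a smooth positive function. Choose a smooth nondecreasing function $\omega(t)$, equal to $t$ for $t\ge t_*$ and to $t_*/2$ for $t\le0$. Define the new $w$ to agree with the old one for $t\ge t_*$, and to have at $t$ the logarithmic derivative which the old one has at $\omega(t)$. Because $\eta(t_*)>p$, the new function decays exponentially in $\ln b$ for $t<t_*$. It therefore also satisfies eq.~(\ref{IR}).

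For every $q\le Q$ the interval $1/Q<b<2/Q$ contributes $Q^{-p+o(1)}$ to $G_p$. Since $|j_m|\le1$, the replacement changes $T_{m,p}$ and $G_p$ by $O(G_p/Q)$. We use the new $w$ from now on. Eq.~(\ref{Glow}) follows from eqs.~(\ref{gauss}) and (\ref{IR}) by dominated convergence.

\subsection*{The truncated moment}

At $q=0$ eq.~(\ref{main}) is trivial, so let $q>0$. Put
\begin{equation}
u=\ln\frac{bq}2,\qquad g(u)=\int_{-\infty}^udu'\,w(u'),\qquad r=\frac wg,\qquad \sigma(u)=p-\eta(\omega(t)).
\end{equation}
Then $g(0)=G_p(q)$. The function $\sigma$ is bounded and nonincreasing, with $\sigma<p+a$ and $|\sigma'|\le c/L$. On the whole real line, $(\ln w)'=\sigma+O(\delta)$ and the higher derivatives of $\ln w$ are $O(\delta)$.

Let $\sigma_+=\max(\sigma,0)$. We claim that, uniformly in $u$,
\begin{equation}
r(u)=\sigma_+(u)+O(L^{-1/2}). \label{r}
\end{equation}
Indeed, $1/r(u)=\int_0^\infty dv\,w(u-v)/w(u)$, and for $v\ge0$
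\begin{equation}
[\sigma(u)-c\delta]\,v\le\ln\frac{w(u)}{w(u-v)}\le[\sigma_+(u)+c\delta]\,v+\frac{c\,v^2}{2L}.
\end{equation}
The left inequality and $r>0$ give $r\ge\sigma_+-c\delta$.

For the upper bound put $\alpha=\sigma_++c\delta$, $\lambda=\sqrt{c/L}$, $\psi(v)=e^{-\alpha v-\lambda^2v^2/2}$ and $M=\int_0^\infty\psi\,dv$. The right inequality gives $1/r\ge M$. Since $\psi'=-(\alpha+\lambda^2v)\psi$,
\begin{equation}
\int_0^\infty dv\,(\alpha+\lambda^2v)\,\psi=1,\qquad \int_0^\infty dv\,v\,(\alpha+\lambda^2v)\,\psi=M .
\end{equation}
The second identity implies $\int v^2\psi\le M/\lambda^2$, so $\int v\psi\le M/\lambda$ by the Schwarz inequality. The first identity then gives $1\le(\alpha+\lambda)M$. Hence $r\le\alpha+\lambda$, which proves eq.~(\ref{r}).

At $u=0$ we have $t=\tau-\gamma_E/L$, and therefore
\begin{equation}
|\sigma_+(u)-2s_p|\le c\,(1+|u|)/L. \label{sig}
\end{equation}
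Eqs.~(\ref{r}) and (\ref{sig}) at $u=0$ prove eq.~(\ref{Ghigh}). Eq.~(\ref{Gexp}) follows from eqs.~(\ref{Glow}) and (\ref{Ghigh}) away from $t_p$. It extends across $t_p$ because $G_p$ is monotonic in $q$ and $e_p$ is continuous.

For $k\ge1$ we have
\begin{equation}
g^{(k)}=w^{(k-1)}=g\,r\,[\sigma^{k-1}+O(\delta)]=g\,[\sigma_+^k+O(L^{-1/2})].
\end{equation}
Moreover $g(u)/g(0)=\exp\int_0^ur$. For large $Q$ both $r$ and $2s_p$ lie between 0 and $P=p+a+1$. We now use eqs.~(\ref{r}) and (\ref{sig}), together with $|e^x-e^y|\le|x-y|\,e^{\max(x,y)}$. For every fixed $k\ge0$ and all real $u$, this gives
\begin{equation}
\left|\frac{g^{(k)}(u)}{g(0)}-(2s_p)^ke^{2s_pu}\right|\le\frac c{\sqrt L}\,(1+u^2)\,e^{P\max(u,0)}. \label{gk}
\end{equation}

\subsection*{The Bessel transform}

We have $T_{m,p}=\int du\,j_m(2e^u)\,g'(u)$. The recurrence $(x^kJ_k)'=x^kJ_{k-1}$ is equivalent to
\begin{equation}
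j_{k-1}(2e^u)=\left(1+\frac{\partial_u}{2k}\right)j_k(2e^u).
\end{equation}
Fix an integer $N>\max(m,P+1)$ and integrate by parts $N-m+1$ times. There are no boundary terms. In fact $w$ and its derivatives vanish at both ends, $g$ vanishes at $-\infty$, and at $+\infty$ the function $g$ is bounded while $j_N\to0$. We obtain
\begin{equation}
T_{m,p}=\int_{-\infty}^\infty du\,K_N(u)\,\Pi(\partial_u)\,g(u),\qquad
\Pi(x)=\prod_{k=m+1}^N\left(1-\frac x{2k}\right), \label{parts}
\end{equation}
where
\begin{equation}
K_N(u)=-\partial_u\,j_N(2e^u)=2\,N!\;e^{(1-N)u}J_{N+1}(2e^u).
\end{equation}
This kernel satisfies $|K_N|\le c\min(e^{2u},e^{(1-N)u})$. Its product with the right-hand side of eq.~(\ref{gk}) therefore has an integral of order $L^{-1/2}$, and
\begin{equation}
\frac{T_{m,p}}{G_p}=\Pi(2s_p)\int_{-\infty}^\infty du\,K_N(u)\,e^{2s_pu}+O(L^{-1/2}). \label{last}
\end{equation}
Finally we use Weber's integral \cite{dlmf},
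\begin{equation}
\int_0^\infty dx\,x^{\beta-1}J_k(x)=\frac{2^{\beta-1}\,\Gamma\left(\frac{k+\beta}2\right)}{\Gamma\left(1+\frac{k-\beta}2\right)},\qquad-k<\beta<\frac32,
\end{equation}
with $k=N+1$ and $\beta=2s_p+1-N$. It shows that the integral in eq.~(\ref{last}) equals $R_N(s_p)$. Since $\Pi(2s)R_N(s)=R_m(s)$, eq.~(\ref{main}) is proved.

\begin{thebibliography}{99}
\bibitem{dy} S. Falciano {\it et al.}, Z. Phys. C 31 (1986) 513; M. Guanziroli {\it et al.}, Z. Phys. C 37 (1988) 545; J. S. Conway {\it et al.}, Phys. Rev. D 39 (1989) 92.
\bibitem{sidis} A. Airapetian {\it et al.}, Phys. Rev. Lett. 103 (2009) 152002; M. G. Alekseev {\it et al.}, Phys. Lett. B 692 (2010) 240.
\bibitem{odd} D. W. Sivers, Phys. Rev. D 41 (1990) 83; J. C. Collins, Nucl. Phys. B 396 (1993) 161; D. Boer and P. J. Mulders, Phys. Rev. D 57 (1998) 5780.
\bibitem{ds} E. Di Salvo, arXiv:hep-ph/0603005.
\bibitem{css} J. C. Collins, D. E. Soper and G. Sterman, Nucl. Phys. B 250 (1985) 199.
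\bibitem{col} J. C. Collins, {\it Foundations of Perturbative QCD}, Cambridge University Press (2011).
\bibitem{spin} A. Idilbi, X. Ji, J. P. Ma and F. Yuan, Phys. Rev. D 70 (2004) 074021; S. M. Aybat, J. C. Collins, J.-W. Qiu and T. C. Rogers, Phys. Rev. D 85 (2012) 034043.
\bibitem{pp} G. Parisi and R. Petronzio, Nucl. Phys. B 154 (1979) 427.
\bibitem{sp} H. Kawamura, J. Kodaira and K. Tanaka, arXiv:hep-ph/0703079; M. Grewal, Z.-B. Kang, J.-W. Qiu and A. Signori, arXiv:2003.07453.
\bibitem{dmw} Yu. L. Dokshitzer, G. Marchesini and B. R. Webber, arXiv:hep-ph/9905339.
\bibitem{b01} D. Boer, Nucl. Phys. B 603 (2001) 195.
\bibitem{b13} D. Boer, Nucl. Phys. B 874 (2013) 217.
\bibitem{b09} D. Boer, Nucl. Phys. B 806 (2009) 23; see also arXiv:1502.00899.
\bibitem{cgs} S. Catani, M. Grazzini and H. Sargsyan, arXiv:1703.08468.
\bibitem{bbdm} A. Bacchetta, D. Boer, M. Diehl and P. J. Mulders, arXiv:0803.0227.
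\bibitem{fnr} S. Frixione, P. Nason and G. Ridolfi, Nucl. Phys. B 542 (1999) 311.
\bibitem{sim} A. Simonelli, arXiv:2509.06843.
\bibitem{bgmp} D. Boer, L. Gamberg, B. Musch and A. Prokudin, arXiv:1107.5294.
\bibitem{ams} S. Arnold, A. Metz and M. Schlegel, Phys. Rev. D 79 (2009) 034005.
\bibitem{ope} I. Scimemi and A. Vladimirov, arXiv:1804.08148; V. Moos and A. Vladimirov, arXiv:2008.01744; Z.-B. Kang, A. Prokudin, P. Sun and F. Yuan, Phys. Rev. D 93 (2016) 014009.
\bibitem{bv} D. Boer and W. Vogelsang, Phys. Rev. D 74 (2006) 014004.
\bibitem{dlmf} NIST Digital Library of Mathematical Functions, eq.~10.22.43.
\end{thebibliography}

\end{document}
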